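\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\emp}{\emptyset}
\newcommand{\Sig}{\Sigma}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\qedb}{\hfill$\blacksquare$}

\title{Symmetric Groups and Boolean Operations:\\ A Short Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ and $L'$ be regular languages whose minimal deterministic automata have the symmetric groups $S_m$ and $S_n$ as transition semigroups, where $m,n\ge 2$ and $(m,n)\notin\{(2,2),(3,4),(4,3),(4,4)\}$. Let $\circ$ be a boolean operation that depends on both arguments. Bell, Brzozowski, Moreira and Reis proved that $L\circ L'$ has $mn$ left quotients, except when $m=n$ and the letters induce conjugate bases. We give a short proof of this theorem, valid over any alphabet, by means of one commutator, a count of orbits and a parity argument. It uses neither the simplicity of the alternating groups nor the automorphisms of the symmetric groups, and the four separate arguments for small $m$ and $n$ are no longer needed. We also correct the value stated for the conjugate case.
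\end{abstract}

\section{Motivation}

A regular language $L\subseteq\Sig^*$ has finitely many \emph{left quotients} $w^{-1}L=\{x\colon wx\in L\}$. Their number is the \emph{quotient complexity}~\cite{Brz10}, or just \emph{complexity}, of $L$; it equals the number of states of the minimal deterministic finite automaton (DFA) of $L$. If $L$ and $L'$ have complexities $m$ and $n$, then a boolean combination $L\circ L'$ has complexity at most $mn$. Languages attaining this bound go back to Maslov~\cite{Mas70} and to Yu, Zhuang and Salomaa~\cite{YZS94}.

Bell, Brzozowski, Moreira and Reis~\cite{BBMR14} showed that the bound is nearly always attained when the two DFAs have symmetric groups as transition semigroups. Their theorem has become a standard tool for verifying witnesses; see the survey~\cite{Brz18}. Our purpose is to give it a simple proof.

A binary boolean operation is \emph{proper} if it depends on both arguments. Let $Q_n=\{0,\dots,n-1\}$. Two DFAs over $\Sig$ with state sets $Q_m$ and $Q_n$ are \emph{conjugate} (\emph{by $r$}) if $m=n$ and there is a permutation $r$ of $Q_n$ such that, whenever a letter induces $s$ in the first DFA, it induces $rsr^{-1}$ in the second. For $\Sig=\{a,b\}$ this is the conjugacy of \emph{bases} (ordered pairs of generators) used in~\cite{BBMR14}.

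\begin{theorem}
\label{thm:main}
Let $\cD=(Q_m,\Sig,\delta,0,F)$ and $\cD'=(Q_n,\Sig,\delta',0,F')$ be minimal DFAs with languages $L$ and $L'$ and transition semigroups $S_m$ and $S_n$. Assume that $m,n\ge 2$ and $(m,n)\notin\{(2,2),(3,4),(4,3),(4,4)\}$, and let $\circ$ be proper.
\begin{enumerate}
\item If $\cD$ and $\cD'$ are not conjugate, in particular if $m\ne n$, then $L\circ L'$ has complexity $mn$.
\item If they are conjugate by $r$, then the complexity is less than $mn$. For $r(0)=0$ it is exactly $n$, unless $L\circ L'$ is $\emp$ or $\Sig^*$. For $r(0)\ne 0$ it is at most $n(n-1)$.
\end{enumerate}
\end{theorem}

The arXiv version of~\cite{BBMR14} gives the value $n$ in the conjugate case without qualification. Example~\ref{ex:conj} shows that both qualifications in Part~2 are necessary. The criterion for the complexity to be $mn$ is unaffected.

Section~\ref{sec:term} fixes notation and describes the earlier proofs. Section~\ref{sec:connect} shows that the direct product of non-conjugate DFAs is connected in a strong sense: we can steer three of the four coordinates of a pair of states. Section~\ref{sec:main} deduces the theorem, and Section~\ref{sec:conc} sums up.

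\section{Preliminaries}
\label{sec:term}

\subsection{Groups and Transformations}

We write $S_n$ and $A_n$ for the symmetric and alternating groups on $Q_n$, and $\one$ for the identity. Permutations are composed from right to left. Cycles are written without commas, to keep them apart from tuples.

We need only two textbook facts. First, permutations of the same cycle type are conjugate in $S_n$, and the $3$-cycles generate $A_n$. Second, if a group acts transitively on finite sets $X$ and $Y$, and some map $X\to Y$ commutes with the action, then $|Y|$ divides $|X|$, because the fibres of the map are permuted transitively.

\subsection{Automata}

In a DFA $(Q,\Sig,\delta,q_0,F)$, a word $w$ \emph{induces} the transformation $q\mapsto\delta(q,w)$ of $Q$. The transformations induced by non-empty words form the \emph{transition semigroup}. A DFA is \emph{connected} if every state can be reached from $q_0$. A word, or its transformation, \emph{distinguishes} two states if it sends exactly one of them into $F$. A DFA is minimal if and only if it is connected and any two distinct states can be distinguished.

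From now on $\cD$ and $\cD'$ satisfy the hypotheses of Theorem~\ref{thm:main}. Minimality gives $\emp\subsetneq F\subsetneq Q_m$ and $\emp\subsetneq F'\subsetneq Q_n$. Conversely, any such choice of final states gives minimal DFAs, since a symmetric group can send any two states to a final and a non-final one. By symmetry we assume that $m\le n$; thus $n\ge 3$.

The language $L\circ L'$ is accepted by the \emph{direct product} $\cP$. It has state set $Q_m\times Q_n$ and initial state $(0,0)$, letters act coordinatewise, and $(i,j)$ is final when $(i\in F)\circ(j\in F')$ is true. Let $H$ be the transition semigroup of $\cP$. It is a subsemigroup, and hence a subgroup, of the finite group $S_m\times S_n$. An element $(s,t)\in H$ sends $(i,j)$ to $(s(i),t(j))$. Every $s\in S_m$ is the first component of some element of $H$, and every $t\in S_n$ is the second component of some element of $H$.

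\subsection{Earlier Results}

The proof in~\cite{BBMR14} first characterizes connectedness of $\cP$, and then determines the orbits of $H$ on pairs of states. For this it classifies the subgroups of index at most $n$ in $S_n$ and $A_n$, using the normal subgroups and the automorphisms of these groups. The cases $(2,3)$, $(2,4)$, $(3,3)$ and $(6,6)$ each receive a proof of their own; the last involves a study of the outer automorphisms of $S_6$.

The closest later work is by Davies~\cite{Dav18}, who gives sufficient conditions for minimality of $\cP$ in terms of primitive groups, and points out that symmetric difference is the hard operation. Her results extend to doubly transitive groups but, as she notes, under a more restrictive condition on the pair of automata than that of~\cite{BBMR14}.

Our two lemmas are known, and we prove them to keep the argument self-contained. Lemma~\ref{lem:unequal} concerns the kernel of a projection of $H$, a device familiar from Goursat's lemma and used in both~\cite{BBMR14} and~\cite{Dav18}; the commutator calculation in its proof is classical. Lemma~\ref{lem:equal} is part of the connectedness theorem of~\cite{BBMR14}, with a count of subsets in place of an estimate of group orders. The simplification lies in what follows: we never determine the orbits of $H$ on pairs of states. Orbits on triples of coordinates come from the standard fact that coprime orbit lengths multiply, and a parity argument shows that they suffice.

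\section{Connectedness}
\label{sec:connect}

\begin{lemma}
\label{lem:unequal}
If $m<n$, then $(\one,t)\in H$ for every $t\in A_n$.
\end{lemma}
\begin{proof}
The group $N=\{t\colon(\one,t)\in H\}$ is normal in $S_n$, since $H$ projects onto $S_n$. So it suffices to find one $3$-cycle in $N$. If $m=2$, square an element of $H$ whose second component is a $3$-cycle. Otherwise $n\ge5$, as $(m,n)\ne(3,4)$.

Since $|N|=|H|/m!\ge n!/m!>1$, some $t\in N$ moves some point $j$. Choose $\ell\notin\{j,t(j)\}$ and put $\tau=(j\ \ell)$. Then $N$ contains
\[
t\cdot\tau t^{-1}\tau=(t(j)\ \,t(\ell))\,(j\ \ell),
\]
a product of two different transpositions. If they share a point, this is a $3$-cycle. If not, $N$ contains its conjugates $(0\ 1)(2\ 3)$ and $(0\ 1)(3\ 4)$, whose product is a $3$-cycle.
\qed
\end{proof}

\begin{lemma}
\label{lem:equal}
If $m=n$ and $\cD$ and $\cD'$ are not conjugate, then $H$ acts transitively on $Q_n\times Q_n$.
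\end{lemma}
\begin{proof}
Suppose that $R$ is a non-empty proper subset of $Q_n\times Q_n$ invariant under $H$. Its rows $R_i=\{j\colon(i,j)\in R\}$ satisfy
\begin{equation}
\label{eq:rows}
t(R_i)=R_{s(i)}\qquad\text{for all }(s,t)\in H.
\end{equation}
Since $s$ can be any permutation, the rows have a common size $d$, and $0<d<n$. Since $t$ can be any permutation, every $d$-element subset of $Q_n$ is a row. Hence $\binom nd\le n$, and so $d\in\{1,n-1\}$. Replacing $R$ by its complement if necessary, we may write $R_i=\{r(i)\}$. Every singleton is a row, so $r$ is a permutation. Now~\eqref{eq:rows} says that $t=rsr^{-1}$ for all $(s,t)\in H$, contrary to the hypothesis.
\qed
\end{proof}

In the next proposition, $(s,t)\in H$ acts by $s$ on states of $\cD$ and by $t$ on states and sets of states of $\cD'$.

\begin{proposition}
\label{prop:triples}
Suppose that $\cD$ and $\cD'$ are not conjugate. Let $i,k$ range over distinct elements of $Q_m$, let $j$ range over $Q_n$, and let $J$ range over the two-element subsets of $Q_n$. Then:
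\begin{enumerate}
\item[(a)] $H$ acts transitively on the triples $(i,k,j)$. In particular, $\cP$ is connected.
\item[(b)] $H$ acts transitively on the pairs $(i,J)$.
\item[(c)] For all $i$, $k$ and $J$, there is $(u,v)\in H$ such that $u$ fixes $i$ and $k$, and $v(J)$ is neither $J$ nor $Q_n\setminus J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $m<n$. For (a) and (b), first move the states of $\cD$ to their targets by some element of $H$. Then use Lemma~\ref{lem:unequal} to adjust the last entry without disturbing them. This is possible because, for $n\ge3$, the group $A_n$ is transitive on points and on two-element sets. For (c), take $u=\one$ and a $3$-cycle $v$ that moves both points of $J$; then $|v(J)\cap J|=1$.

Let $m=n$, and let $X$ be an orbit of triples $(i,k,j)$. The group $H$ is transitive on the $n(n-1)$ pairs $(i,k)$ and, by Lemma~\ref{lem:equal}, on the $n^2$ pairs $(i,j)$. So $|X|$ is divisible by both $n(n-1)$ and $n^2$, and therefore by $n^2(n-1)$. This is the number of all triples, which proves (a). Exchanging the roles of $\cD$ and $\cD'$ gives~(b). For (c), use (a) to fix $i$ and $k$ while sending a point of $J$ to a point outside $J$. Then $v(J)\ne J$, and $v(J)\ne Q_n\setminus J$ because $n\ne4$.
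\qed
\end{proof}

\section{Complexity of Boolean Operations}
\label{sec:main}

\subsection{Non-Conjugate Automata}

\begin{proof}[of Theorem~\ref{thm:main}, Part 1]
Complementing $L$ or $L'$ preserves the hypotheses, and complementing $L\circ L'$ preserves its complexity. Up to these changes, an operation whose truth table has one or three true entries is intersection, and a proper operation with two true entries is symmetric difference. So assume that $\circ$ is $\cap$ or $\oplus$.

By Proposition~\ref{prop:triples}(a), $\cP$ is connected. It remains to distinguish any two distinct states $(i,j)$ and $(k,\ell)$.

\smallskip\noindent
\emph{Case 1: $i=k$.} By Proposition~\ref{prop:triples}(b), some $(s,t)\in H$ has $s(i)\in F$ and exactly one of $t(j)$, $t(\ell)$ in $F'$. It distinguishes the states for both operations.

\smallskip\noindent
\emph{Case 2: $i\ne k$, and either $\circ$ is $\cap$ or $j=\ell$.} By Proposition~\ref{prop:triples}(a), some $(s,t)\in H$ has $s(i)\in F$, $s(k)\notin F$ and $t(j)\in F'$. For $\cap$, only the first state is sent to a final state. For $\oplus$ with $j=\ell$, only the second is.

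\smallskip\noindent
\emph{Case 3: $i\ne k$, $j\ne\ell$, and $\circ$ is $\oplus$.} Put $I=\{i,k\}$ and $J=\{j,\ell\}$. If the states cannot be distinguished, then
\begin{equation}
\label{eq:parity}
|s(I)\cap F|\equiv|t(J)\cap F'|\pmod 2\qquad\text{for all }(s,t)\in H.
\end{equation}
Take $(u,v)$ from Proposition~\ref{prop:triples}(c), so that the symmetric difference $E=J\oplus v(J)$ is neither $\emp$ nor $Q_n$. Replacing $(s,t)$ by $(su,tv)$ does not change the left side of~\eqref{eq:parity}. Adding the two congruences shows that
\[
|t(E)\cap F'|\equiv|t(J)\cap F'|+|tv(J)\cap F'|\equiv0\pmod 2\qquad\text{for all }t\in S_n.
\]
Choose $p\in E$, $q\in Q_n\setminus E$, and $t\in S_n$ with $t(p)\in F'$ and $t(q)\notin F'$. Exchanging the values of $t$ at $p$ and $q$ lowers $|t(E)\cap F'|$ by exactly one, a contradiction.

\smallskip
Thus $\cP$ is minimal, and $L\circ L'$ has complexity $mn$.
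\qed
\end{proof}

\begin{remark}
Adding letters destroys neither reachability nor distinguishability. So Part~1 also applies to DFAs with larger transition semigroups, provided that their restrictions to some common subalphabet satisfy its hypotheses.
\end{remark}

\subsection{Conjugate Automata}

\begin{proof}[of Theorem~\ref{thm:main}, Part 2]
Here $H=\{(s,rsr^{-1})\colon s\in S_n\}$, so $H$ preserves the set $R=\{(i,r(i))\colon i\in Q_n\}$ and its complement. If $r(0)\ne0$, then the initial state lies outside $R$, and at most $n^2-n$ states are reachable. If $r(0)=0$, then the reachable states are those of $R$, and $H$ induces every permutation of them. Unless $L\circ L'$ is $\emp$ or $\Sig^*$, the set $R$ contains a final and a non-final state. Any two states of $R$ can be sent to these, so the complexity is $n$.
\qed
\end{proof}

\begin{example}
\label{ex:conj}
Let $n\ge3$ and $F=F'=\{0\}$, and let $a$ and $b$ induce $(0\ 1\ \cdots\ n-1)$ and $(0\ 1)$ in $\cD$. If $\cD'=\cD$, then $L\oplus L'=\emp$ has complexity $1$.

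Now let $\cD'$ be conjugate to $\cD$ by $r=(0\ 1)$. A word that induces $s$ in $\cD$ belongs to $L\cap L'$ if and only if $s$ fixes $0$ and $1$. The quotient of $L\cap L'$ by such a word therefore consists of the words that send $s(0)$ to $0$ and $s(1)$ to $1$ in $\cD$. The $n(n-1)$ values of $(s(0),s(1))$ give non-empty, pairwise disjoint quotients, so the complexity is $n(n-1)$. Hence even the bound ``at most $n$'', the form in which the result is quoted in~\cite[Theorem~18]{Brz18}, needs the assumption $r(0)=0$.
\qedb
\end{example}

\section{Conclusions}
\label{sec:conc}

The theorem of Bell, Brzozowski, Moreira and Reis follows from transitivity on triples and one parity argument. Each excluded pair has a visible role. The pairs $(3,4)$ and $(4,3)$ are excluded so that Lemma~\ref{lem:unequal} can produce a $3$-cycle. The pairs $(2,2)$ and $(4,4)$ are excluded in Proposition~\ref{prop:triples}(c), because a two-element set may then be the whole state set, or the complement of another two-element set. Degree $6$ plays no special part: automata related by an outer automorphism of $S_6$ are covered by the same count as all other non-conjugate automata of equal size.

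\begin{thebibliography}{9}

\bibitem{BBMR14}
Bell, J., Brzozowski, J., Moreira, N., Reis, R.:
Symmetric groups and quotient complexity of boolean operations.
In: ICALP 2014, Part II. LNCS, vol.~8573, pp.~1--12. Springer (2014).
References here are to arXiv:1310.1841 (2013)

\bibitem{Brz10}
Brzozowski, J.:
Quotient complexity of regular languages.
J. Autom. Lang. Comb. 15(1/2), 71--89 (2010)

\bibitem{Brz18}
Brzozowski, J.:
Towards a theory of complexity of regular languages.
J. Autom. Lang. Comb. 23 (2018). arXiv:1702.05024

\bibitem{Dav18}
Davies, S.:
Primitivity, uniform minimality, and state complexity of boolean operations.
Theory Comput. Syst. 62 (2018). arXiv:1702.00877

\bibitem{Mas70}
Maslov, A.N.:
Estimates of the number of states of finite automata.
Soviet Math. Dokl. 11, 1373--1375 (1970)

\bibitem{YZS94}
Yu, S., Zhuang, Q., Salomaa, K.:
The state complexities of some basic operations on regular languages.
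Theoret. Comput. Sci. 125(2), 315--328 (1994)

\end{thebibliography}

\end{document}
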